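# A rescaling proof of the limit theorem for the convex hazard estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jankowski and Wellner on the pointwise limit distribution of the maximum likelihood estimator (MLE) of a convex hazard function. The rate $n^{2/5}$ and the limit law both follow from one compactness lemma, applied first without noise and then with Brownian noise. The proof needs no estimate of the distances between the knots of the estimator and no entropy bound for convex functions. It includes the uniqueness of the limit process, and it does not require the second derivative of the hazard to be continuous.

## 1. Introduction

The risk of failure of a machine or an organism often falls at first and later rises with age. Convexity of the hazard rate is one way to express this, and it permits estimation without a bandwidth.

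Let $X_1,\dots,X_n$ be i.i.d. positive lifetimes with distribution function $F_0$, density $f_0$ and survival function $S_0=1-F_0$. Put $T_0=\inf\{x:F_0(x)=1\}$ and assume that the hazard $h_0=f_0/S_0$ is convex on $(0,T_0)$. Write $X_{(1)}<\dots<X_{(n)}$ for the ordered sample, $\mathbb F_n$ for the empirical distribution function, and $\mathbb S_n=1-\mathbb F_n$.

Following Jankowski and Wellner [8], we remove the unbounded factor $h(X_{(n)})$ from the likelihood. The MLE $\widehat h_n$ then minimizes

$$
\varphi_n(h)=\int_{(0,X_{(n)})}h\,\mathbb S_n\,dx-\int_{(0,X_{(n)})}\log h\,d\mathbb F_n
$$

over the class $\mathcal K$ of non-negative convex functions on $(0,X_{(n)})$, and is set to $+\infty$ on $[X_{(n)},\infty)$. Minimizers are piecewise linear by Lemma 2.1, so including the endpoint $0$, as in [8], changes nothing. We do not use uniqueness of the minimizer: any choice that depends measurably on $\mathbb F_n$ will do.

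For a convex function $g$, let $K(g)$ be the support of the measure $dg'$. This is the set of points near which $g$ is not affine. When $g$ is piecewise linear, these points are its *knots*.

**Definition 1.1.** *For continuous $w:\mathbb R\to\mathbb R$, let $Y_w(t)=\int_0^t w(s)\,ds+t^4$. A function $I\in C^2(\mathbb R)$ is an invelope of $Y_w$ if $I\ge Y_w$, $I''$ is convex, and $\int(I-Y_w)\,dI'''=0$.*

Given the first two conditions, the third says that $I=Y_w$ on $K(I'')$. Let $W$ be a standard two-sided Brownian motion with $W(0)=0$. The invelope $\mathcal I$ of $Y_W$ was constructed by Groeneboom, Jongbloed and Wellner [6].

**Theorem 1.2.** *Let $h_0$ be convex, and let $x_0\in(0,T_0)$ satisfy $h_0(x_0)>0$. Suppose that $h_0$ is twice differentiable at $x_0$, with $h_0''(x_0)>0$. Then*

$$
\begin{pmatrix}n^{2/5}\big(\widehat h_n(x_0)-h_0(x_0)\big)\\ n^{1/5}\big(\widehat h_n'(x_0)-h_0'(x_0)\big)\end{pmatrix}
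\to_d
\begin{pmatrix}c_1\,\mathcal I''(0)\\ c_2\,\mathcal I'''(0)\end{pmatrix},
$$

*where $\widehat h_n'$ is either one-sided derivative and*

$$
c_1=\left(\frac{h_0(x_0)^2\,h_0''(x_0)}{24\,S_0(x_0)^2}\right)^{1/5},\qquad
c_2=\left(\frac{h_0(x_0)\,h_0''(x_0)^3}{24^3\,S_0(x_0)}\right)^{1/5}.
$$

This is Theorem 1.2 of [8], without the assumption made there that $h_0''$ is continuous near $x_0$. The theorem underlies the confidence intervals for convex hazards in [3].

The proof in [8] follows the plan of Groeneboom, Jongbloed and Wellner [7], which builds on Mammen [10] and is also followed in [1, 2, 5]. One first shows, by empirical process bounds, that successive knots near $x_0$ are $O_p(n^{-1/5})$ apart. This is the "gap problem" of [2]. One then finds points where the error is small, extends the bound to the estimator and its derivative, and proves tightness of a vector of integrated processes. The uniqueness theorem of [6] identifies the limit.

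We replace the steps up to tightness by a rescaling argument. Trap $h_0$ between two parabolas tangent to it at $x_0$, and let $\rho_n$ be the largest distance from $x_0$ at which $\widehat h_n$ is not strictly between them. Magnified at scale $\rho_n$, the estimators are locally bounded by the very definition of $\rho_n$, so they have a convergent subsequence. If $\rho_n$ were much larger than $n^{-1/5}$, the noise would vanish under this magnification. The limit would then be the Taylor parabola of $h_0$, which the definition of $\rho_n$ rules out. So $\rho_n$ is at most of order $n^{-1/5}$, and the same passage to the limit at scale $n^{-1/5}$ gives the theorem.

Arguments of this kind are standard in elliptic regularity theory; see Simon [12]. We have not found one in the literature on convexity-constrained estimation. Several other ingredients are borrowed. The supporting-line argument in Section 2 and the consistency proof in Section 3 are shortened from [8]. Piecewise linear perturbations are a common tool; see [4, 5]. Section 4 uses the cubic interpolation and the integration by parts of [6, 7]. The monotone quantity $u'u''-uu'''$ appearing there is familiar from the oscillation theory of fourth-order equations, for which see [9].

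Section 2 gives the first-order conditions, Section 3 proves consistency, and Section 4 proves the properties of the invelope that we need. Section 5 establishes the rate and the limit law. No result of [8] is assumed, and [6] is used only to name the limit.

## 2. Existence and first-order conditions

We use two elementary facts about convex functions on an open interval ([11], Theorems 10.6, 10.9 and 24.5). First, a locally bounded sequence has locally bounded slopes and a locally uniformly convergent subsequence. Second, along a convergent sequence, one-sided derivatives converge wherever the limit is differentiable. For non-negative convex functions, local boundedness follows from bounded integrals, because $h(x)\le(2d)^{-1}\int_{x-d}^{x+d}h$.

For $a<t<b$, let $\Lambda_{a,t,b}$ be the tent function that vanishes outside $(a,b)$, equals $1$ at $t$, and is affine on $[a,t]$ and on $[t,b]$. On $(0,X_{(n)})$ define the signed measure

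$$
dR_n=\frac{d\mathbb F_n}{\widehat h_n}-\mathbb S_n\,dx .
$$

**Lemma 2.1.** *For $n\ge2$, a minimizer of $\varphi_n$ over $\mathcal K$ exists. Every minimizer $\widehat h_n$ is piecewise linear and satisfies, with $H_0=-\log S_0$,*

$$
\int_{(0,X_{(n)})}\widehat h_n\mathbb S_n\,dx\le1,\qquad
\int_{(0,X_{(n)})}\frac{h_0}{\widehat h_n}\,d\mathbb F_n\le\frac1n\sum_{i=1}^nH_0(X_i).
\tag{2.1}
$$

*If $a<t<b$, the points $a,b$ are knots of $\widehat h_n$, and $\widehat h_n>0$ on $[a,b]$, then*

$$
\int\Lambda_{a,t,b}\,dR_n\ge0,\qquad\text{with equality if $t$ is a knot.}
\tag{2.2}
$$

**Proof.** Replacing $h$ by its best multiple, we may choose a minimizing sequence with $\int h\,\mathbb S_n\,dx=1-1/n$. Since $\mathbb S_n\ge1/n$ on $(0,X_{(n)})$, a subsequence converges locally uniformly. Its limit is a minimizer by Fatou's lemma.

Given a minimizer $\widehat h_n$, take the maximum of $0$ and supporting lines at $X_{(1)},\dots,X_{(n-1)}$. This function belongs to $\mathcal K$, lies below $\widehat h_n$, and agrees with it at those points. By minimality it equals $\widehat h_n$.

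If $\widehat h_n+\varepsilon\gamma\in\mathcal K$ for small $\varepsilon>0$, differentiation at $\varepsilon=0$ gives $\int\gamma\,dR_n\le0$. The choices $\gamma=-\widehat h_n$ and $\gamma=h_0$ give (2.1). The choice $\gamma=-\Lambda_{a,t,b}$ is allowed because its only concave corners are at the knots $a$ and $b$. If $t$ is a knot, then $\gamma=\Lambda_{a,t,b}$ is allowed as well. This proves (2.2). $\square$

## 3. Consistency

**Lemma 3.1.** *Almost surely, $\widehat h_n\to h_0$ locally uniformly on $(0,T_0)$.*

**Proof.** The variables $H_0(X_i)$ are standard exponential. Fix an outcome for which their average tends to $1$ and $\mathbb F_n\to F_0$ uniformly. By the first bound in (2.1), every subsequence of $(\widehat h_n)$ has a further subsequence converging locally uniformly on $(0,T_0)$, say to $h\ge0$. For $[a,b]\subset(0,T_0)$ and $\eta>0$, (2.1) gives

$$
\int_a^b\Big(h+\frac{h_0^2}{h+\eta}\Big)S_0\,dx
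=\lim_n\Big\{\int_a^b\widehat h_n\mathbb S_n\,dx+\int_a^b\frac{h_0}{\widehat h_n+\eta}\,d\mathbb F_n\Big\}\le2 .
$$

Let $\eta\downarrow0$ and $[a,b]\uparrow(0,T_0)$, and subtract $2\int h_0S_0\,dx=2$. With the convention $0/0=0$, we obtain

$$
\int_0^{T_0}\frac{(h-h_0)^2}{h}\,S_0\,dx\le0 .
$$

Both functions are continuous, so $h=h_0$. $\square$

## 4. Uniqueness of the invelope

We consider continuous paths $w$ such that, for some constant $C$,

$$
|w(s)-w(t)|\le C(1+|t|)^{1/4}\qquad\text{whenever }|s-t|\le1 .
\tag{4.1}
$$

The zero path has this property. So does almost every Brownian path, by the Borel–Cantelli lemma. In the next proof, $C$ may change from line to line.

**Proposition 4.1.** *If $w$ satisfies (4.1), then $Y_w$ has at most one invelope. In particular, $t^4$ is the only invelope of $Y_0(t)=t^4$.*

**Proof.** Let $I$ be an invelope, and put $D=I-Y_w$ and $K=K(I'')$. The function $D$ is non-negative and $C^1$, and it vanishes on $K$. Hence $D'=0$ on $K$. On each component of $\mathbb R\setminus K$, the function $I$ is a polynomial of degree at most three. Since $I\ge Y_w$ and $Y_w(t)/t^4\to1$ as $|t|\to\infty$, every component is bounded. We first show that

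$$
|D'(t)|\le C(1+|t|)^{3/8}.
\tag{4.2}
$$

Let $(a,b)$ be a component. Put $\ell=b-a$, $\omega=\max_{[a,b]}|w-w(a)|$ and $p(t)=(t-a)^2(t-b)^2$. On $[a,b]$, the function

$$
Q=D'+p'+w-w(a)
$$

is a polynomial of degree at most two, with $Q(a)=0$. Its mean $\alpha$ over $[a,b]$ and its value $\beta=Q(b)$ are at most $\omega$ in absolute value. With $v=(t-a)/\ell$, we have $Q=6\alpha v(1-v)+\beta v(3v-2)$. Thus $|Q|\le3\omega$ and $|D'+p'|\le4\omega$.

Integrating from $a$ to the midpoint and using $D\ge0$ gives $\ell^4/16\le2\ell\omega$. Since $|p'|\le\ell^3$, it follows that

$$
\ell^3\le32\,\omega,\qquad |D'|\le36\,\omega\quad\text{on }[a,b].
$$

For $t\in(a,b)$, put $T=1+|t|+\ell$. By (4.1), $\omega\le C(1+\ell)T^{1/4}$. Therefore $\ell\le CT^{1/8}$, which implies $T\le C(1+|t|)$ and $\omega\le CT^{3/8}$. This proves (4.2).

Now let $I_1,I_2$ be two invelopes, with corresponding $D_i$ and $K_i$. Put $u=I_1-I_2=D_1-D_2$. As measures,

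$$
u\,du'''=-D_2\,dI_1'''-D_1\,dI_2'''\le0 .
$$

The function $E=(u')^2-uu''$ has derivative $E'=u'u''-uu'''$ almost everywhere, and

$$
dE'=(u'')^2\,dt-u\,du'''\ge(u'')^2\,dt .
\tag{4.3}
$$

So $E$ is convex. Since $u\le0$ on $K_1$ and $u\ge0$ on $K_2$, the zeros of $u$ are unbounded in both directions. At these zeros, $E=(u')^2\le C(1+|t|)^{3/4}$ by (4.2). A non-constant convex function grows at least linearly in one direction, so $E$ is constant. By (4.3), $u$ is affine. As it has infinitely many zeros, $u=0$. $\square$

**Lemma 4.2.** *Almost surely, any invelope $I$ of $Y_W$ has $I''$ affine near $0$.*

**Proof.** If $0\in K(I'')$, then $D(0)=D'(0)=0$ as above, so $I(0)=I'(0)=0$. Hence $\int_0^tW\le I(t)=O(t^2)$ as $t\downarrow0$. For some integer $k$, therefore,

$$
\int_0^tW(s)\,ds\le kt^2\qquad\text{for all }0<t\le1/k .
$$

The variable $t^{-3/2}\int_0^tW$ has a centered normal law that does not depend on $t$, so this event has probability at most $1/2$. These events increase with $k$. Their union thus has probability at most $1/2$, and hence probability $0$ by Blumenthal's zero–one law. $\square$

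## 5. Rate of convergence and limit distribution

Put $\kappa=h_0''(x_0)/24$ and $\Delta_n=\mathbb F_n-F_0$. Let

$$
P(x)=h_0(x_0)+h_0'(x_0)(x-x_0)+12\kappa(x-x_0)^2
$$

be the Taylor parabola of $h_0$. Choose $J=[x_0-\delta,x_0+\delta]\subset(0,T_0)$ so that $|h_0(x)-P(x)|\le\frac12\kappa(x-x_0)^2$ on $J$. The estimator and the noise at scale $r>0$ are

$$
g_{n,r}(t)=\frac{\widehat h_n(x_0+rt)-h_0(x_0)-h_0'(x_0)rt}{\kappa r^2},\qquad
w_{n,r}(t)=\frac{\Delta_n(x_0+rt)-\Delta_n(x_0)}{\kappa S_0(x_0)r^3}.
$$

The critical scale is

$$
r_n=\left(\frac{h_0(x_0)}{n\kappa^2S_0(x_0)}\right)^{1/5},\qquad\text{for which}\quad
\kappa r_n^2=c_1n^{-2/5},\quad\kappa r_n=c_2n^{-1/5}.
\tag{5.1}
$$

### 5.1. Reduction to a fixed outcome

Write $Z_n=w_{n,r_n}$. By (5.1),

$$
Z_n(t)=\sqrt{\frac{n}{f_0(x_0)r_n}}\,\{\Delta_n(x_0+r_nt)-\Delta_n(x_0)\}.
$$

We use the classical local form of Donsker's theorem ([13], Theorem 19.28 and Example 19.29). It states that if $f_0$ is continuous and positive at $x_0$, $r_n\to0$ and $nr_n\to\infty$, then this process converges weakly to $W$ in the uniform norm on each compact interval.

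**Lemma 5.1.** *Every subsequence has a further subsequence along which versions of $\mathbb F_n$ and $W$ can be defined on one probability space so that, almost surely,*

$$
\sup_J|\widehat h_n-h_0|\to0,\qquad \|\Delta_n\|_\infty/r_n^2\to0,
\tag{5.2}
$$

*and, for some finite random $A$,*

$$
Z_n\to W\ \text{locally uniformly},\qquad |Z_n(t)|\le A(1+|t|)\ \text{ for all $n$ and $t$}.
\tag{5.3}
$$

**Proof.** The limits (5.2) hold in probability, by Lemma 3.1 and the bound $\|\Delta_n\|_\infty=O_p(n^{-1/2})$.

For $t>0$, let $p_n(t)=F_0(x_0+r_nt)-F_0(x_0)$. Given the observations outside $(x_0,x_0+r_nt]$, those inside are i.i.d. with the conditional law. Hence $Z_n(t)/p_n(t)$ is a reverse martingale in $t$. Also, $p_n(t)\le Ct\,p_n(1)$ for $t\ge1$ and large $n$, because $F_0$ is bounded and has a positive derivative at $x_0$. Doob's inequality gives

$$
\mathbb E\sup_{t\ge1}\frac{Z_n(t)^2}{t^2}\le4C^2\,\mathbb EZ_n(1)^2=O(1).
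$$

The same argument applies for $t\le-1$, and weak convergence covers $[-1,1]$. So $A_n=\sup_t|Z_n(t)|/(1+|t|)$ is tight.

Apply the Prokhorov and Skorokhod theorems jointly to $Z_n$, $A_n$ and the two quantities in (5.2), truncated at $1$. Since $Z_n$ determines $\mathbb F_n$, and hence the other three variables, this yields the required versions. $\square$

From now on, fix an outcome for which (5.2) and (5.3) hold and $W$ satisfies (4.1) and the conclusion of Lemma 4.2. The rest of the argument is deterministic.

### 5.2. Limits of the rescaled estimator

**Lemma 5.2.** *Let $r_n\le\sigma_n\to0$. Suppose that, along a subsequence, $g_{n,\sigma_n}\to g$ and $w_{n,\sigma_n}\to w$ locally uniformly, where $w$ is continuous and $g(t)\ge t^2$ for large $|t|$. Then $g=I''$ for an invelope $I$ of $Y_w$.*

**Proof.** Write $g_n=g_{n,\sigma_n}$, $w_n=w_{n,\sigma_n}$ and $K=K(g)$. The growth of $g$ shows that $K$ is unbounded in both directions. Each point of $K$ is a limit of knots of $g_n$, since a limit of functions affine on a fixed interval is affine there.

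Let $a<t<b$ with $a,b\in K$. Choose knots $a_n\to a$ and $b_n\to b$ of $g_n$. If $t\in K$, choose knots $t_n\to t$; otherwise put $t_n=t$. Let $\Lambda_n=\Lambda_{a_n,t_n,b_n}$ and $\Lambda=\Lambda_{a,t,b}$. Then $\Lambda_n\to\Lambda$ uniformly, and $\Lambda_n'\to\Lambda'$ boundedly almost everywhere.

Put $x=x_0+\sigma_ns$ and $q_n(s)=h_0(x_0)/\widehat h_n(x)$. We have

$$
\widehat h_n(x)=h_0(x_0)+h_0'(x_0)\sigma_ns+\kappa\sigma_n^2g_n(s),
$$

and both $g_n$ and its slopes are locally bounded. Consequently, locally uniformly in $s$,

$$
q_n\to1,\qquad q_n'\to0,\qquad
e_n(s):=\frac{S_0(x)}{S_0(x_0)}\cdot\frac{\widehat h_n(x)-h_0(x)}{\kappa\sigma_n^2}\to g(s)-12s^2 .
$$

In particular, $\widehat h_n>0$ for $s\in[a_n,b_n]$ and large $n$, so (2.2) applies. Substitute into it the identity

$$
dR_n=\frac{d\Delta_n}{\widehat h_n}-\frac{\widehat h_n-h_0}{\widehat h_n}\,S_0\,dx+\Delta_n\,dx .
$$

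Multiply by $h_0(x_0)/(\kappa S_0(x_0)\sigma_n^3)$ and integrate the first term by parts. This gives

$$
-\int(\Lambda_nq_n)'\,w_n\,ds-\int\Lambda_nq_ne_n\,ds+O\big(\|\Delta_n\|_\infty/\sigma_n^2\big)\ge0,
$$

with equality if $t\in K$. The last term tends to zero by (5.2).

Take any $I$ with $I''=g$, and put $D=I-Y_w$. Letting $n\to\infty$, we obtain

$$
0\le-\int\Lambda'w\,ds-\int\Lambda\,(g-12s^2)\,ds=\int\Lambda'D'\,ds
=\frac{D(t)-D(a)}{t-a}-\frac{D(b)-D(t)}{b-t},
\tag{5.4}
$$

again with equality if $t\in K$.

The case of equality shows that $D$ agrees on $K$ with a single affine function. Subtract that function from $I$, so that $D=0$ on $K$. Every $t$ lies strictly between two points of $K$, so (5.4) now gives $D(t)\ge0$. Thus $I$ is an invelope. $\square$

### 5.3. The rate and the limit at a fixed point

For large $n$, define

$$
\rho_n=\max\big\{|x-x_0|:\ x\in J,\ |\widehat h_n(x)-P(x)|\ge\kappa(x-x_0)^2\big\}.
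$$

The set of such $x$ is compact and contains $x_0$. By (5.2) and the choice of $J$, we have $\rho_n\to0$. At any scale $r$, the definition gives

$$
11t^2\le g_{n,r}(t)\le13t^2\qquad\text{for }\rho_n/r<|t|\le\delta/r .
\tag{5.5}
$$

A bound for a convex function on $\{c\le|t|\le c+1\}$ yields a bound on $[-c,c]$. So if $\sigma_n\to0$ and $\rho_n=O(\sigma_n)$, then $(g_{n,\sigma_n})$ is locally bounded and hence relatively compact. By (5.5), all its limit points satisfy the growth condition of Lemma 5.2.

**Lemma 5.3.** *We have $\rho_n=O(r_n)$.*

**Proof.** Suppose that $\lambda_n=\rho_n/r_n\to\infty$ along a subsequence. By (5.3),

$$
w_{n,\rho_n}(t)=\lambda_n^{-3}Z_n(\lambda_nt)\to0
$$

locally uniformly. Along a further subsequence, $g_{n,\rho_n}$ converges to some $g$. By Lemma 5.2 with $w=0$ and Proposition 4.1, $g(t)=12t^2$. But the definition of $\rho_n$ gives $|g_{n,\rho_n}(t)-12|\ge1$ at $t=1$ or at $t=-1$. This is a contradiction. $\square$

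**Proof of Theorem 1.2.** By Lemma 5.3, the sequence $(g_{n,r_n})$ is relatively compact. By Lemma 5.2 with $w=W$, each limit point is the second derivative of an invelope of $Y_W$. By Proposition 4.1, that invelope is $\mathcal I$. Hence $g_{n,r_n}\to\mathcal I''$ locally uniformly.

By Lemma 4.2, $\mathcal I''$ is differentiable at $0$, so the one-sided derivatives at $0$ converge as well. In view of (5.1),

$$
\left(\frac{n^{2/5}(\widehat h_n(x_0)-h_0(x_0))}{c_1},\ \frac{n^{1/5}(\widehat h_n'(x_0)-h_0'(x_0))}{c_2}\right)
=\big(g_{n,r_n}(0),\,g_{n,r_n}'(0)\big)\to\big(\mathcal I''(0),\,\mathcal I'''(0)\big).
$$

This holds almost surely for the versions in Lemma 5.1. Every subsequence therefore has a further subsequence that converges in distribution to the stated limit, which proves the theorem. $\square$

*Remark 5.4.* The proof shows that the whole process $g_{n,r_n}$ converges weakly to $\mathcal I''$, uniformly on compact sets. It also produces an invelope for almost every Brownian path, so it recovers the existence statement of [6].

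## References

[1] Balabdaoui, F., Rufibach, K. and Wellner, J.A. (2009). Limit distribution theory for maximum likelihood estimation of a log-concave density. *Ann. Statist.* **37** 1299–1331.

[2] Balabdaoui, F. and Wellner, J.A. (2007). Estimation of a $k$-monotone density: Limit distribution theory and the spline connection. *Ann. Statist.* **35** 2536–2564.

[3] Deng, H., Han, Q. and Sen, B. (2020). Inference for local parameters in convexity constrained models. arXiv:2006.10264.

[4] Dümbgen, L., Freitag, S. and Jongbloed, G. (2004). Consistency of concave regression with an application to current-status data. *Math. Methods Statist.* **13** 69–81.

[5] Ghosal, P. and Sen, B. (2016). On univariate convex regression. arXiv:1608.04167.

[6] Groeneboom, P., Jongbloed, G. and Wellner, J.A. (2001). A canonical process for estimation of convex functions: The "invelope" of integrated Brownian motion $+\,t^4$. *Ann. Statist.* **29** 1620–1652.

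[7] Groeneboom, P., Jongbloed, G. and Wellner, J.A. (2001). Estimation of a convex function: Characterizations and asymptotic theory. *Ann. Statist.* **29** 1653–1698.

[8] Jankowski, H.K. and Wellner, J.A. (2009). Nonparametric estimation of a convex bathtub-shaped hazard function. *Bernoulli* **15** 1010–1035.

[9] Leighton, W. and Nehari, Z. (1958). On the oscillation of solutions of self-adjoint linear differential equations of the fourth order. *Trans. Amer. Math. Soc.* **89** 325–377.

[10] Mammen, E. (1991). Nonparametric regression under qualitative smoothness assumptions. *Ann. Statist.* **19** 741–759.

[11] Rockafellar, R.T. (1970). *Convex Analysis*. Princeton Univ. Press.

[12] Simon, L. (1997). Schauder estimates by scaling. *Calc. Var. Partial Differential Equations* **5** 391–407.

[13] van der Vaart, A.W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.
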